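# AdS solitons from the vacuum to an uncharged configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study charged spherical solitons in global AdS₄ with an attractive quartic self-coupling $\lambda$, in Einstein-Hilbert gravity with minimal or conformal scalar coupling and in conformal gravity. Numerical work found that the nodeless branch joins the AdS vacuum to an uncharged soliton when $\lambda$ is negative enough. We prove this in all three models and extend it to every node number $n$, under a condition on $\lambda$ that is polynomial in $n$ and independent of the gauge coupling. In particular, uncharged solitons exist in conformal gravity. For minimal coupling we also prove the necessary condition $|\lambda|>\frac23(n+1)^4\,16\pi G/\ell^2$.

## 1 Introduction

Charged solitons in global Anti-de Sitter (AdS) space-time are of interest both as boson stars and as holographic duals of condensed states. Their branches start at the normal modes of AdS. Where a branch ends is a nonlinear question. For commonly used potentials the numerical answer depends on the gauge coupling $e$: a singular solution is approached for small $e$, and a planar one for large $e$ [1, 2].

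Brihaye, Hartmann and Tojiev [3] found a further possibility for the potential $\lambda|\psi|^4$. When $\lambda$ is negative enough, the charge on the nodeless branch returns to zero at a non-trivial soliton. They observed this numerically, at selected couplings, in Einstein-Hilbert gravity and in conformal gravity, whose boson stars had been studied in [4]. They did not see it on the first excited branch, and they noted that their scaling argument for uncharged solutions fails in conformal gravity. Similar static limits of spinning boson stars were found numerically in [5, 6], and uncharged solitons have been related to the failure of positive energy theorems in [7].

The closest rigorous results that we know in AdS are local. Boson stars of small amplitude were constructed in [8], and hairy black holes bifurcating from linear hair in [9]. These constructions do not determine the end of a branch. For asymptotically flat boson stars, see [10].

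In this paper we determine the end of the branch at strong attractive coupling, for all three models of [3], all $n$ and all $e$. The strategy of combining node counting with analytic continuation comes from global bifurcation theory [11]. The new ingredient is a bound on the gravitational backreaction that depends on $n$ but not on $e$.

Section 2 states the main theorem and reduces it to three properties of the gravity equations. These are verified for Einstein-Hilbert gravity in Section 3, which also contains the necessary condition, and for conformal gravity in Section 4. Section 5 concludes.

## 2 General set-up

The matter Lagrangian is
$$\mathcal L_{\rm matter}=-\tfrac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-|D\psi|^2-\beta R|\psi|^2-\lambda|\psi|^4,\qquad \lambda<0 .$$
The gravity Lagrangian is either $(R+6/\ell^2)/16\pi G$, with $\beta=0$ or $1/6$, or $-C_{\kappa\lambda\mu\nu}C^{\kappa\lambda\mu\nu}/2\alpha$, with $\beta=1/6$. We put $\varepsilon=16\pi G/\ell^2$ in the first case and $\varepsilon=\alpha$ in the second. The Ansatz is
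$$ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad N^2=a^2f,\qquad \mathcal A=\phi(r)\,dt,\qquad \psi=\psi(r).$$
In conformal gravity $a\equiv1$.

A *soliton* is a solution that is regular for $0\le r<\infty$ and satisfies, at infinity,
$$a\to1,\qquad f/r^2\to\ell^{-2},\qquad r^2\phi'\to Q,\qquad r^\Delta\psi\to{\rm const}\ne0 .$$
Here $\Delta=3$ for $\beta=0$ and $\Delta=2$ for $\beta=1/6$. In conformal gravity $\ell$ is prescribed as a boundary condition.

**Theorem 1.** *For each $s>6$ there is a constant $C_s$ with the following property. In any of the three models, let $n\ge0$ and*
$$|\lambda|\ge C_s\,\varepsilon\,(n+1)^s .$$
*Then for every $e>0$ there is a continuous path of solutions, made of finitely many real-analytic arcs, such that:*

1. *it starts at the AdS vacuum, with $e\phi\equiv(\Delta+2n)/\ell$;*
2. *its interior points are solitons with exactly $n$ nodes and $Q>0$;*
3. *it ends at a soliton with exactly $n$ nodes and $\phi\equiv0$.*

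*The charge $Q$ is continuous along the path, and $|\lambda|\ell^2\psi(0)^2\le C_s(n+1)^s$.*

### 2.1 Reduced equations

It is convenient to normalise at the centre. In Einstein-Hilbert gravity we take $\ell=1$ and $a(0)=1$. In conformal gravity we take $f''(0)=2$. A constant rescaling restores the normalisation at infinity. Define
$$v=\sqrt{2|\lambda|}\,\psi,\qquad \Phi=e\phi,\qquad \eta=\frac{\varepsilon}{2|\lambda|},\qquad k=\frac{e^2}{|\lambda|},\qquad m=-\beta R,\qquad m_0=12\beta .$$
With $p=r^2af$, the matter equations are
$$(pv')'+r^2aVv=0,\qquad V=\frac{\Phi^2}{N^2}+m+v^2, \tag{1}$$
$$\Phi'=\frac{kaq}{r^2},\qquad q'=\frac{r^2v^2\Phi}{af},\qquad q(0)=0 . \tag{2}$$

The free data are $v_0=v(0)$ and $\omega=\Phi(0)$. We write $v=v_0u$ with $u(0)=1$, so that the system remains meaningful at $v_0=0$. For $\omega\ge0$, both $\Phi$ and $q$ are non-negative and non-decreasing. The charge is $Q=e\,q(\infty)/|\lambda|$.

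The gravity equations involve
$$K=v'^2+\frac{\Phi^2v^2}{a^2f^2},\qquad P=fK+\frac{v^4}{2}-\frac{kq^2}{r^4},$$
and the function $F$, equal to $1-\eta\beta v^2$ in Einstein-Hilbert gravity and to $1$ in conformal gravity. We measure the matter fields by
$$\mathcal N=\sup_r\Big(v^2+r^2v'^2+\frac{r^2|P|}{1+r^2}\Big)+\int_0^\infty rK\,dr .$$
Closeness of the geometry to AdS is expressed by the condition
$$|\ln a|+\Big|\frac{(rN^2)'}{1+3r^2}-1\Big|+|m-m_0|+|rm'|+|F-1|+|rF'|\le\delta\quad\text{for all }r. \tag{H$_\delta$}$$
It implies
$$N^2,\ f=(1+r^2)(1+O(\delta)),\qquad \frac{rN'}{N}=\frac{r^2}{1+r^2}+O(\delta). \tag{3}$$

It suffices to treat $6<s<8$. We fix $\delta$ small, depending only on $s$. Constants in $O(\delta)$ are absolute, and $c,C>0$ depend only on $s$ unless stated otherwise.

Sections 3 and 4 establish the following properties.

**(G1)** The data $(v_0,\omega)$ determine a unique regular solution near $r=0$, which depends analytically on them. For $v_0=0$ the metric is AdS. Under (H$_\delta$) the reduced equations imply all the field equations.

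**(G2)** Condition (H$_\delta$) implies (H$_{C\eta\mathcal N}$).

**(G3)** Let $Y$ consist of $r^{7/4}u$, $r^{11/4}u'$, $\Phi$, $q$ and suitable metric variables. For large $r$,
$$rY'=LY+\zeta\,\mathcal G(\zeta,Y,v_0),\qquad \zeta=r^{-1/4}. \tag{4}$$
The constant matrix $L$ is diagonalisable over $\mathbb R$ and has exactly one positive eigenvalue. The map $\mathcal G$ is analytic near $\zeta=0$ as long as one metric variable, belonging to $\ker L$, is positive. The terms in (H$_\delta$) are continuous functions of $(\zeta,Y,v_0)$. Under (H$_\delta$) that variable is $1+O(\delta)$, and bounds on the four matter components imply bounds on all of $Y$.

Let $\mathcal S$ be the set of $(v_0,\omega)\in[0,\infty)^2$ whose solution is global, satisfies (H$_\delta$), has $|u|+|ru'|=O(r^{-7/4})$, and has exactly $n$ zeros of $u$. Put $\nu=n+1$.

### 2.2 Bounds on the matter fields

**Lemma 1.** *On $\mathcal S$, for every $k$,*
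$$\mathcal N+\int_1^\infty\big(r^2v'^2+mv^2+v^4\big)\frac{dr}{r}\le C\nu^s,\qquad \Phi\le C\nu(1+r).$$

*Proof.* If $v_0=0$, then $\Phi\equiv\Delta+2n$ and the claim is immediate. Let $v_0>0$. In the variable $\tau=\int_r^\infty dr/p$, equation (1) reads
$$v_{\tau\tau}+Av+Bv^3=0,\qquad A=r^4\Phi^2+mB,\qquad B=r^4N^2 .$$
By (H$_\delta$) and (3), $A$ and $B$ are non-negative and non-decreasing in $r$. Hence
$$W=v_\tau^2+Av^2+\tfrac12Bv^4$$
is non-decreasing in $r$. For $r\le\delta$ we have $r\tau=1+O(\delta)$ and $p\tau/r=1+O(\delta)$, so
$$-\tau B_\tau=(4+O(\delta))B,\qquad -\tau A_\tau\ge(4-O(\delta))A . \tag{5}$$

*Step 1: counting zeros.* Fix $\rho\ge\delta$. For $r\in[\rho,2\rho]$, the variable $x=\rho^3\tau$ covers an interval of length at least $c$. On it,
$$v_{xx}+Uv=0,\qquad U=\rho^{-6}(A+Bv^2)\ge v^2/2 .$$
For $M>0$, the Prüfer angle defined by $\tan\vartheta=Mv/v_x$ obeys
$$\vartheta_x=M\,\frac{v_x^2+Uv^2}{v_x^2+M^2v^2}.$$
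Thus $\vartheta_x\ge M/4$ wherever $U\ge M^2/4$ or $|v_x|\ge M|v|$.

For $M=\Phi(\rho)/\rho$, the first condition holds throughout. For $M^4=\rho^{-6}W(\rho)$, we have $v_x^2+Uv^2\ge M^4$ throughout. If $U<M^2/4$ at some point, then $v^2<M^2/2$ and $v_x^2>7M^4/8$ there, so the second condition holds.

The angle changes by at most $\nu\pi$, so both choices satisfy $M\le C\nu$. Therefore, for $r\ge\delta$,
$$\Phi\le C\nu r,\qquad W\le C\nu^4r^6,\qquad |v|\le C\nu,\qquad r|v'|\le C\nu^2 . \tag{6}$$
By monotonicity, $\Phi\le C\nu$ for $r\le\delta$.

*Step 2: the central amplitude.* Consider the functionals of Pohozaev type (compare [12])
$$\Pi_\sigma=\tau^\sigma W-\sigma\tau^{\sigma-1}vv_\tau+\tfrac12\sigma(\sigma-1)\tau^{\sigma-2}v^2 .$$
Differentiation gives
$$\frac{d\Pi_\sigma}{d\tau}=\tau^{\sigma-1}\Big[(2\sigma A+\tau A_\tau)v^2+\tfrac12(3\sigma B+\tau B_\tau)v^4\Big]+\tfrac12\sigma(\sigma-1)(\sigma-2)\tau^{\sigma-3}v^2 . \tag{7}$$

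Take $\sigma=8/s\in(1,4/3)$. By (5), the bracket is non-positive on $r\le\delta$ when $\delta$ is small. Hence $\Pi_\sigma'\ge c\,r^{1-\sigma}v^2$ there, and $\Pi_\sigma\to0$ as $r\to0$.

Suppose $v_0\ge\nu$. As long as $v\ge v_0/2$, the function $v$ decreases, $V\le Cv_0^2$, and (1) gives $|v'|\le Cv_0^3r$. So $v\ge v_0/2$ for $r\le c/v_0$. Together with (6), this yields
$$c\,v_0^\sigma\le\Pi_\sigma|_{r=\delta}\le C\nu^4 .$$
In all cases, therefore, $v_0^2\le C\nu^s$.

*Step 3: the region $r\le\delta$.* Now use
$$\Pi_2=(\tau v_\tau-v)^2+\tau^2\big(Av^2+\tfrac12Bv^4\big),\qquad \Pi_2|_{r=0}=v_0^2 .$$
We have $rv^2\le C\sqrt{\Pi_2}$ and $A'\le r^4(\Phi^2)'+C\nu^2r^3$. Equations (5) and (7) then give
$$\Pi_2'\le C\sqrt{\Pi_2}\,\big((\Phi^2)'+\nu^2\big)-c\,rv^4 .$$
It follows that $\sqrt{\Pi_2}\le v_0+C\nu^2$ and $\int_0^\delta rv^4dr\le C\nu^s$.

Integrating $|(v/\tau)_\tau|\le\sqrt{\Pi_2}/\tau^2$ from the centre gives $|v|\le\sup\sqrt{\Pi_2}$. Hence
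$$v^2+r^2\big(v'^2+v^4+\Phi^2v^2\big)\le C\nu^s\qquad(r\le\delta). \tag{8}$$
Finally, integrate the identity
$$\big(\tau vv_\tau-\tfrac12v^2\big)_\tau=\tau v_\tau^2-\tau(Av^2+Bv^4).$$
The boundary terms are controlled by (8). Using $\nu^2v^2\le\nu^4+v^4$, we obtain $\int_0^\delta rK\,dr\le C\nu^s$.

*Step 4: the region $r\ge\delta$.* On each nodal interval $|v|$ is concave in $\tau$. By (6), therefore,
$$\int_\delta^\infty|v'|\,dr\le C\nu^2,\qquad \int_\delta^\infty rv'^2dr\le C\nu^4 .$$
Multiplying (1) by $r^{-3}v$ and integrating gives
$$\int_\delta^\infty aVv^2\frac{dr}{r}=\Big[-\frac{pvv'}{r^3}\Big]_\delta^\infty+\int_\delta^\infty\Big(\frac{pv'^2}{r^3}-\frac{3pvv'}{r^4}\Big)dr\le C\nu^4 .$$
All terms of $V$ are non-negative, so this bounds the remaining integrals in the lemma.

*Step 5: the electric field.* From (2),
$$(kq^2)'=\frac{r^4v^2}{N^2}(\Phi^2)' ,$$
whose right-hand side does not contain $k$. By (6) and (8), $r^4v^2/N^2\le C\nu^{s/2}r^2$ for all $r$. Thus
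$$kq^2\le C\nu^{s/2}r^2\Phi^2\le C\nu^sr^2(1+r^2).$$
With (6) and (8), this bounds $r^2|P|/(1+r^2)$. ∎

By (G2), we can now choose $C_s$ so large that **every solution in $\mathcal S$ satisfies (H$_{\delta/2}$)**. This choice is independent of $e$ and $n$.

### 2.3 Behaviour near the AdS boundary

In this subsection constants may depend on $e$, $\lambda$ and $n$, but not on the point of $\mathcal S$.

**Lemma 2.** *There is a radius $r_*$ such that, for all solutions in $\mathcal S$ and all $r\ge r_*$, the function $u$ has no zero and $Y$ lies in a fixed compact subset of the domain of (4). The set $\mathcal S$ is compact.*

*Proof.* Equation (2) gives $q\le C\Phi\int_0^rv^2dr$. For $\omega>0$, integration and the Cauchy-Schwarz inequality yield
$$\ln\frac{\Phi(r)}{\Phi(1)}\le C\Big(1+\int_1^rv^2\frac{dr}{r}\Big)\le C\big(1+\sqrt{\ln r}\big), \tag{9}$$
where we used the bound on $\int v^4dr/r$. Hence $\Phi^2/N^2\le C/r$ for $r\ge1$. This is trivially true for $\omega=0$ as well.

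Let a dot denote $\sqrt f\,d/dr$. Equation (1) becomes
$$\ddot v+\theta\dot v+Vv=0,\qquad \theta=\sqrt f\Big(\frac2r+\frac{N'}{N}\Big),$$
with $\theta=3+O(\delta)$ for $r\ge1/\delta$. Consider the positive definite energy
$$E=\dot v^2+m_0\big(v^2+\tfrac12v\dot v\big)+\tfrac12v^4 .$$
For $m_0=0$ we have $\dot E\le-2(\Phi^2/N^2)v\dot v\le C/r$. For $m_0=2$,
$$\dot E\le-5\dot v^2-3v\dot v-2v^2+\big(O(\delta)+C/r\big)(v^2+\dot v^2),$$
which is non-positive for large $r$. In both cases $E'\le C/r^2$ for large $r$.

Lemma 1 gives $\int_1^\infty E\,dr/r\le C$. So $E\le C/\ln r$ at some point of $[\sqrt r,r]$, and consequently at $r$. We can thus choose $r_*$ such that $|V-m_0|\le2\delta$ for $r\ge r_*$.

The logarithmic derivative $\xi=-\dot u/u$ satisfies
$$\dot\xi=\xi^2-\theta\xi+V .$$
For $r\ge r_*$ and $\xi\in[3/2,15/8]$, the right-hand side is at most $-7/64+O(\delta)<0$. Suppose $\xi\le15/8$ at some $r\ge r_*$, as would happen just after a zero of $u$. Then $u$ has no later zero, and eventually $\xi\le3/2$. This contradicts $u=O(r^{-7/4})$. Hence $\xi>15/8$ on $[r_*,\infty)$, and
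$$|u(r)|\le|u(r_*)|\,(r_*/r)^{7/4}.$$

On $[0,r_*]$ the function $u$ solves a linear equation with uniformly bounded $V$, so $u(r_*)$ and $u'(r_*)$ are bounded. Integrating (1) gives $|u'|\le Cr^{-11/4}$. Then (9) and (2) bound $\Phi$ and $q$, and (G3) bounds $Y$.

Lemma 1 bounds $(v_0,\omega)$. A limit of points of $\mathcal S$ gives a global solution with the same bounds. It again has $n$ zeros, because zeros are simple and the argument above excludes them beyond $r_*$. ∎

### 2.4 The branch

Let $\mathsf P$ be the spectral projection onto the non-positive eigenvalues of $L$, and put $x=\ln r$. A solution of (4) is bounded on $x\ge T$ precisely when it is a bounded solution of
$$Y(x)=e^{L(x-T)}\mathsf PY(T)+\int_T^xe^{L(x-x')}\mathsf P\,\zeta\mathcal G\,dx'-\int_x^\infty e^{L(x-x')}(1-\mathsf P)\,\zeta\mathcal G\,dx' .$$
We have $\int_T^\infty\zeta\,dx=4e^{-T/4}$. For large $T$ the right-hand side is therefore a contraction on a bounded set of functions containing all those of Lemma 2. Its fixed point depends analytically, in the supremum norm, on $\mathsf PY(T)$ and $v_0$.

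Compare the single component $(1-\mathsf P)Y(T)$ of this fixed point with that of the solution issuing from the centre. By (G1), the difference is a real-analytic function $D(v_0,\omega)$ on a neighbourhood of $\mathcal S$. It vanishes on $\mathcal S$.

Conversely, a zero of $D$ in $[0,\infty)^2$ close to a point of $\mathcal S$ gives a global solution with uniformly close $Y$. It satisfies (H$_\delta$), because the reference solution satisfies (H$_{\delta/2}$). It has $n$ zeros by the argument with $\xi$. Near each of its points, $\mathcal S$ thus coincides with $\{D=0\}\cap[0,\infty)^2$.

For $v_0=0$ we have the normal mode problem of AdS, so $\mathcal S$ meets this axis only at $(0,\Delta+2n)$. There $D(0,\omega)$ is a non-vanishing multiple of the Wronskian of the regular and decaying solutions. The $\omega$-derivative of this Wronskian is a non-zero multiple of $\omega\int_0^\infty r^2u^2(1+r^2)^{-1}dr$. Hence $\partial_\omega D\ne0$, and exactly one arc of $\mathcal S$ leaves this point.

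Let $\mathcal C$ be the component of $\mathcal S$ containing that arc. The function $D$ is not identically zero on a connected neighbourhood of $\mathcal C$. We use the classical fact that, near any point, the zero set of such a function of two variables consists of an even number of analytic half-branches [13].

Since $\mathcal C$ is compact, it is a finite graph. Its vertices in the open quadrant have even degree, and its only vertex on $v_0=0$ has degree one. A finite graph has an even number of vertices of odd degree. So $\mathcal C$ contains a point with $\omega=0$ and $v_0>0$.

Take a simple path in $\mathcal C$ from the vacuum to such a point, and stop it when it first reaches $\omega=0$. By (2), $Q>0$ in its interior and $\phi\equiv0$ at its end. Continuity of $Q$ follows from that of $Y$.

Finally, the coefficients of (1) approach their limits at a power rate, and the limiting exponents are $\Delta$ and $3-\Delta$. Since $3-\Delta<7/4<\Delta$, Levinson's theorem [14] gives $r^\Delta u\to{\rm const}\ne0$. This proves Theorem 1, given (G1)–(G3). ∎

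## 3 Einstein-Hilbert gravity

The gravity equations are
$$\mathcal E_{\mu\nu}\equiv FG_{\mu\nu}-3g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F-8\pi G\,\tilde T_{\mu\nu}=0,$$
where $\tilde T_{\mu\nu}$ is the minimally coupled energy-momentum tensor. We set $m=m_0$ in (1), which is justified for $\beta=1/6$ in Section 3.2.

The combination $\mathcal E^r_r-\mathcal E^t_t=0$ reads $(2F/r+F')\,a'/a=\eta K+F''$. Equivalently,
$$\Big(\ln\frac{2aF^{3/2}}{2F+rF'}\Big)'=\frac{r\,\big(\eta K+3F'^2/2F\big)}{2F+rF'} . \tag{10}$$
The equation $\mathcal E^r_r=0$ is
$$\big(F+\tfrac12rF'\big)(rN^2)'+\tfrac32rF'N^2=a^2\big(F+3r^2+\tfrac12\eta r^2P\big). \tag{11}$$

*Property (G1).* We need this only for $F(0)>0$, which (H$_\delta$) guarantees. Integrate (1), (2), (10) and (11) from $r=0$. On a short interval, the usual iteration gives a unique solution, analytic in $r^2$, $v_0$ and $\omega$. The angular equation is treated below.

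*Property (G2).* Clearly $|F-1|+|rF'|\le C\eta\mathcal N$. Under (H$_\delta$) we have $F'^2\le C\eta v'^2$, so (10) gives $|\ln a|\le C\eta\mathcal N$. Equation (11) then gives $(rN^2)'=(1+3r^2)(1+O(\eta\mathcal N))$.

*Property (G3).* Take the metric variables $a>0$ and $b=r^{1/4}(N^2/r^2-a^2)$. For small $\zeta$, equations (1), (10) and (11) can be solved for $u''$, $a'$ and $b'$. All matter terms in the gravity equations are at least quadratic in the fields, and one finds
$$ra'=O(\zeta),\qquad rb'=-\tfrac{11}4b+O(\zeta),\qquad r\Phi',\ rq'=O(\zeta),$$
$$r(ru')'+(3+O(\zeta))\,ru'+(m_0+O(\zeta))\,u=0, \tag{12}$$
with analytic remainders. The eigenvalues of $L$ are $0$, $-11/4$, $7/4-\Delta$ and $\Delta-5/4$. Only the last is positive.

If (H$_\delta$) holds and the matter components are bounded, the remainder in the equation for $b$ is bounded. Hence $b$ is bounded too.

### 3.1 Minimally coupled scalar field

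Here $F=1$, and the angular equation follows from the Bianchi identity. Theorem 1 is thus proved for this model. We now show that the coupling must indeed grow with $n$. No assumption of weak gravity is made.

**Theorem 2.** *For $\beta=0$ and $\lambda<0$, an uncharged soliton with $n$ nodes can exist only if*
$$|\lambda|>\tfrac23(n+1)^4\,\varepsilon .$$

*Proof.* By (2), $Q=0$ forces $\Phi\equiv0$. Take $v_0>0$ and put $S=\dot v^2+v^4/2$, so that $\dot S=-2\theta\dot v^2$. Equation (11) becomes
$$f\,(1+2rN'/N)=1+3r^2+\tfrac12\eta r^2S .$$
The inequality $(2+\gamma)^2\ge3(1+2\gamma)$, with $\gamma=rN'/N$, gives $\theta\ge3\sqrt{1+\eta S/6}$.

The variable $x=-\ln(\eta S/6)$ increases to $+\infty$. Put $z=v/(2S)^{1/4}$ and $y=\dot v/\sqrt S$, so that $y^2+z^4=1$. Then
$$y\frac{dz}{dx}=\tilde w+\frac{yz}{4},\qquad \tilde w=\frac{(S/2)^{1/4}}{2\theta}\le w(x)\equiv\frac{(3/\eta)^{1/4}}{6\sqrt{2\cosh(x/2)}} . \tag{13}$$
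Initially $z=1$. At infinity $z\to0$ with $yz<0$, because $v\sim{\rm const}\cdot r^{-3}$.

Define $X(x)=\int_{-\infty}^xw\,dx$. Elementary bounds on $\cosh$ give $X\ge4w$ everywhere and $X\le4\sqrt2\,w$ for $x\le0$. In terms of Euler's beta function $\mathrm B$,
$$c_0\equiv\int_0^1\sqrt{1-z^4}\,dz=\frac{\sqrt2}{12}\mathrm B\big(\tfrac14,\tfrac14\big)<0.875,$$
$$X(\infty)=\frac{(3/\eta)^{1/4}}6\mathrm B\big(\tfrac14,\tfrac14\big)=c_0\Big(\frac{24|\lambda|}{\varepsilon}\Big)^{1/4}.$$
We must therefore show that $X(\infty)>(2n+2)c_0$.

*Up to the first zero.* Here $y<0$, and (13) gives
$$\frac{dz}{dX}\ge-\frac1{\sqrt{1-z^4}}+\frac zX .$$
The curve $z=1-X^2/4$ is a strict lower barrier for $0<X<2$. Indeed, with $d=X^2/4\in(0,1)$, the barrier condition is
$$\big(1-(1-d)^4\big)(1+d)^2-4d=d(1-d)^2(2-d^2)>0 .$$
So $z$ cannot reach or approach zero before $X=2$. This settles $n=0$. For $n\ge1$, the first zero occurs at some $x_1$ with $X(x_1)\ge2$.

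*After the first zero.* Define a phase by $d\chi=y\,dz$ and $\chi(x_1)=0$. It is an angular coordinate on the oval $y^2+z^4=1$ and gains $2c_0$ between consecutive zeros. Thus $\chi(\infty)=2nc_0$. With $j=-yz$, equation (13) reads $\chi_x=\tilde w-j/4$.

Let
$$\Theta=-\frac{z^2}2+\frac{z^6}6+\begin{cases}1/3,&x<0,\\0,&x\ge0.\end{cases}$$
Away from $x=0$ we have $d\Theta=j\,d\chi$ and $\Theta w_x\ge0$. The function $Z=\chi+\Theta/4w$ therefore satisfies
$$Z_x\le\Big(\tilde w-\frac j4\Big)\Big(1+\frac j{4w}\Big)\le w .$$
For the last inequality, if the second factor is non-negative, the product is at most $w-j^2/16w$. Otherwise $j<0$ and the product is negative.

At $x=0$ the function $Z$ jumps downwards. At infinity $\Theta/w=O(|v|^{1/2})$, so $Z\to2nc_0$. The initial value $Z(x_1)$ is zero if $x_1\ge0$. If $x_1<0$, it equals $1/(12w(x_1))\le1/(3\sqrt2)$. Consequently
$$X(\infty)\ge2nc_0+2-\frac1{3\sqrt2}>2nc_0+1.76>(2n+2)c_0 .\qquad∎$$

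In [3], the first excited branch was followed at $\varepsilon=1$ and $\lambda=-10$ and was not seen to reach $Q=0$. Theorem 2 shows that it cannot end at an uncharged soliton there, since $32/3>10$. Theorem 1 shows that it does so at stronger coupling.

### 3.2 Conformally coupled scalar field

We must check that imposing $m=2$ in (1) gives a solution of the full system. Equations (1) and (2), with this value of $m$, imply
$$\mathcal E^\mu_\mu=-F\,(R+12),\qquad \nabla_\mu\mathcal E^\mu_r=-\tfrac12(R+12)F' .$$
By (10) and (11), $\mathcal E^t_t=\mathcal E^r_r=0$. The two left-hand sides thus equal $2\mathcal E^\theta_\theta$ and $-2\mathcal E^\theta_\theta/r$, which gives
$$(R+12)(2F+rF')=0 .$$
The second factor is positive under (H$_\delta$). Hence $R=-12$, so that $m=-\beta R$ as required, and $\mathcal E^\theta_\theta=0$. This completes (G1), and with it Theorem 1 for this model.

## 4 Conformal gravity

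With $a\equiv1$, the difference of the $tt$ and $rr$ equations is [3, 4]
$$(rf)''''=-\eta\,r\Big(3K-\tfrac12(v^2)''\Big), \tag{14}$$
while $m=-R/6=\big((r^2f)''-2\big)/6r^2$.

Put $J=(rf)'''$. The central conditions $f(0)=1$, $f'(0)=0$ and $f''(0)=2$ give
$$J=6+\eta\Big(rvv'-\tfrac12(v^2-v_0^2)-3\int_0^r\rho K\,d\rho\Big). \tag{15}$$
The remaining quantities in (H$_\delta$) are averages of $J$:
$$(rf)'=1+\int_0^r(r-\rho)J\,d\rho,\qquad m=\frac1{6r^2}\int_0^r(3r-2\rho)J\,d\rho,$$
$$rm'=-2m+\frac J6+\frac1{2r}\int_0^rJ\,d\rho . \tag{16}$$

*Property (G1).* Local existence, uniqueness and analyticity follow by iterating (1), (2), (15) and (16) near the centre.

Let $\mathcal E_{\mu\nu}$ now denote the full gravitational field equation tensor. By conformal and diffeomorphism invariance, it is traceless and conserved when the matter equations hold. Equation (14) says that $\mathcal E^t_t=\mathcal E^r_r$. Hence $\mathcal E^\theta_\theta=-\mathcal E^r_r$ and $(r^4\mathcal E^r_r)'=0$. Regularity at the centre forces $\mathcal E_{\mu\nu}=0$.

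*Property (G2).* Equation (15) gives $J=6+O(\eta\mathcal N)$. Substitution in (16) gives (H$_{C\eta\mathcal N}$).

*Property (G3).* Put $z=1/r$ and $h=f/r^2$. Take $h>0$, $h_z$, $h_{zz}$ and $h_{zzz}$ as metric variables. Then
$$m=2h-zh_z+\tfrac16z^2(h_{zz}-2),\qquad h_{zzzz}=r^5(rf)'''' .$$
The first relation gives $r^2m/f=2+O(\zeta^4)$, so the scalar equation again has the form (12).

After $v''$ is eliminated by (1), equation (14) gives $h_{zzzz}=O(z^{-1/2})$. Since $r\,d/dr=-z\,d/dz$, all four metric variables have $r$-logarithmic derivatives of order $\zeta$, analytic in $(\zeta,Y,v_0)$. They therefore belong to $\ker L$, and the only non-zero eigenvalues are $-1/4$ and $3/4$.

The bound on $h_{zzzz}$ needs only (H$_\delta$) and bounded matter components. It is integrable at $z=0$, so the metric variables are bounded.

In particular $f/r^2\to\kappa=1+O(\delta)$. A constant rescaling of $r$, $t$, $\psi$ and $\phi$ turns $\kappa$ into any prescribed positive number without changing $\alpha$, $\lambda$ or $e$. This completes the proof of Theorem 1.

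## 5 Conclusion

We have proved that, at strong attractive coupling, charged AdS solitons interpolate between the vacuum and an uncharged configuration in all three models of [3]. This holds for every node number and every gauge coupling. At fixed $\lambda$, all branches with $n+1\le(|\lambda|/C_s\varepsilon)^{1/s}$ end in this way. Along each path the charge is bounded, and every value strictly between zero and its maximum occurs at least twice.

The end points provide the existence proof for uncharged solitons in conformal gravity that was left open in [3]. The independence of $e$ observed there for conformal gravity is proved in this range of $\lambda$, where it holds in Einstein-Hilbert gravity as well.

We have not computed $C_s$, so Theorem 1 does not determine the critical couplings estimated numerically in [3]. Nor have we excluded finitely many corners or junctions on a branch. For minimal coupling, our two theorems place the growth exponent of the critical coupling in $n$ between four and six. Its exact value remains open.
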